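\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Zero-sum triples in connected subsets of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of unit vectors in $\R^d$ is called zero-sum-free if no three of its points add up to zero. Bukh conjectured that, for $d\ge3$, such a set covers at most half of the sphere. The case $d=3$ implies all the others, and only the trivial bound $2/3$ has been available for it. We prove the conjectured bound for $d=3$ and every connected set which is open or closed, and we show that it is attained by an infinite-dimensional family of discs. The proof uses Lagrangian Floer theory. It also shows that every Jordan curve which bisects the area of the sphere contains three points with
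$$x+y+z=0.$$
For arbitrary measurable sets we do not reach $1/2$, but we lower the bound to $5/8$.

\textbf{MSC2020 subject classification}: Primary 52C10, Secondary 53D40.
\end{abstract}

\section{Introduction}

How large can a subset of the sphere be if it avoids a given finite configuration? Sharp answers to questions of this kind are rare. The configuration considered here is a \emph{zero-sum triple}, namely three unit vectors with $x+y+z=0$. A set containing no such triple is \emph{zero-sum-free}. Open hemispheres are the obvious examples.

Let $\sigma$ be the uniform probability measure on the sphere $S^2\subset\R^3$. Our main result (Theorem~\ref{th:main}) gives
\begin{equation}\label{eq:half}
\sigma(A)\le \tfrac12
\end{equation}
for every connected zero-sum-free set $A\subset S^2$ which is open or closed. No symmetry or boundary regularity is assumed, and $A$ may have any number of holes.

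The theorem also applies to sets of measure zero. Call $K\subset S^2$ a \emph{median} if $K$ is compact and connected and each component of $S^2\setminus K$ has measure at most $1/2$. The name is borrowed from \cite{EP03,HKKR}. We show that, given any three medians, one can pick a point on each of them so that the three points add up to zero.

Inequality \eqref{eq:half} is part of a conjecture of Bukh \cite{Bukh}. Let $m_d$ be the supremum of the normalized measures of the measurable zero-sum-free subsets of $S^{d-1}$. One has $m_2=2/3$, and the conjecture is that $m_d=1/2$ for all $d\ge3$. D\'ucz \cite{Ducz}, Ge and Xu \cite{GX}, and Ghosal and Tsarev \cite{GT} recently proved that $m_d\to1/2$ as $d\to\infty$. The bounds in \cite{GX} are
$$m_d\le\frac{\lfloor (d+1)^2/2\rfloor}{d(d+1)}\quad\text{for all }d\ge2,\qquad m_5\le m_4\le\frac{71}{120}.$$
Since $m_d$ is non-increasing in $d$ (see \cite{GX}), the whole conjecture is equivalent to $m_3=1/2$. For $d=3$, however, the first bound equals $2/3$, which already follows from $m_2=2/3$. We know of no earlier improvement.

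We do not prove the full conjecture, as our proof of \eqref{eq:half} needs connectedness. For arbitrary measurable sets, Theorem~\ref{th:58} gives $m_3\le5/8$. We also find that the hemisphere is far from being the only zero-sum-free set of measure $1/2$. Proposition~\ref{pr:family} produces such sets from an arbitrary small periodic function, and any proof of \eqref{eq:half} has to be sharp on all of them.

Both the large family of equality cases and the inequality come from one fact: the zero-sum triples form a Lagrangian submanifold of $S^2\times S^2\times S^2$. This submanifold is known in symplectic topology. Smith \cite{Smith} proved that it is non-displaceable, and Lemma~\ref{le:unit} below is his symmetry argument, carried out in characteristic two so that no orientations are needed. The passage from that lemma to an intersection theorem follows the treatment of stems by Entov and Polterovich \cite{EP06,EP09}. Our contribution is to bring these tools to Bukh's problem. Lagrangian submanifolds were used earlier by Greene and Lobb \cite{GL} to find rectangles on plane curves.

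\subsection*{Notation}
From now on $d=3$. The \emph{height} of a point of $S^2$ is its third coordinate. We write $\omega$ for the area form of total mass one, that is, $\omega_x(u,v)=\langle x,u\times v\rangle/4\pi$. The manifold $M=S^2\times S^2\times S^2$ carries the symplectic form $\Omega=\omega\oplus\omega\oplus\omega$, and
$$L=\{(x_1,x_2,x_3)\in M:\ x_1+x_2+x_3=0\}.$$
A \emph{smooth disc} is the image of a smooth embedding of the closed unit disc in $S^2$. Finally, $\F_q$ is the field with $q$ elements.

\section{Zero-sum-free sets other than hemispheres}

Three unit vectors add up to zero exactly when they make pairwise angles $2\pi/3$. We begin with the symplectic property of such triples.

\begin{proposition}\label{pr:lag}
The set $L$ is a submanifold of $M$ diffeomorphic to $SO(3)$, and $\Omega$ vanishes on $L$.
\end{proposition}

\begin{proof}
The group $SO(3)$ acts freely and transitively on the ordered pairs of unit vectors at angle $2\pi/3$, hence on $L$. The tangent vectors to $L$ at $(x_1,x_2,x_3)$ are therefore the vectors $(a\times x_1,a\times x_2,a\times x_3)$ with $a\in\R^3$. For $a,b\in\R^3$,
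$$\sum_{i=1}^3\langle x_i,(a\times x_i)\times(b\times x_i)\rangle=\sum_{i=1}^3\langle a\times b,x_i\rangle=0,$$
as required.
\end{proof}

The simplest competitor of the hemisphere is disconnected.

\begin{example}[Two caps]\label{ex:caps}
An open cap of angular radius $\pi/3$ has measure $1/4$ and contains no two points at angle $2\pi/3$. Among three points in the union of two such caps, two lie in the same cap. Hence the union of any two disjoint caps of this size is zero-sum-free and has measure $1/2$.
\end{example}

Connected examples are obtained by letting a zero-sum triple wobble while it turns around the equator. Put $\theta=2\pi/3$ and $u(t)=(\cos t,\sin t)$. For $v\in\R^2$ with $|v|<1$, define the linear isometry $J_v:\R^2\to\R^3$ by
$$J_v\xi=\bigl((I-vv^{\top})^{1/2}\xi,\ \langle v,\xi\rangle\bigr).$$

\begin{proposition}\label{pr:family}
There is $\epsilon>0$ with the following property. Let $w:\R\to\R^2$ be smooth and $\theta$-periodic, with $|w|\le\epsilon$ and $|w'|\le\epsilon$. Then
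$$\gamma(t)=J_{w(t)}u(t),\qquad t\in\R/2\pi\Z,$$
is a smooth Jordan curve, and both components of its complement are zero-sum-free and have measure $1/2$. Different functions $w$ give different curves, and $\gamma$ is a great circle only if $w$ is constant.
\end{proposition}

\begin{proof}
All implied constants are absolute. For $|v|\le1/2$, the longitude of $J_vu(s)$ can be written as $s+\delta(v,s)$, where $\delta$ is smooth and $2\pi$-periodic in $s$, and $\delta(0,s)=0$. The longitude of $\gamma(t)$ thus has derivative $1+O(\epsilon)$. So $\gamma$ is the graph of a function $F$, giving the height in terms of the longitude, with $|F|+|F'|=O(\epsilon)$. The point $J_vu(s)$ lies above, on or below $\gamma$ according to the sign of
$$g(v,s)=\langle v,u(s)\rangle-F\bigl(s+\delta(v,s)\bigr).$$

Consider a zero-sum triple whose three points lie on or above $\gamma$. Their heights are at least $-O(\epsilon)$ and add up to zero, so all of them are $O(\epsilon)$. In particular, the plane of the triple is not vertical. Every non-vertical plane through the origin is $J_v\R^2$ for exactly one $v$. Hence the triple consists of the points $J_vu(t+j\theta)$, $j=0,1,2$, for some $t$ and some $v$ with $|v|=O(\epsilon)$.

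Since $w$ is $\theta$-periodic, $g(w(t),t+j\theta)=0$ for each $j$. Therefore
$$0\le g(v,t+j\theta)=\langle v-w(t),u(t+j\theta)\rangle+O\bigl(\epsilon\,|v-w(t)|\bigr).$$
For at least one $j$, the inner product is at most $-|v-w(t)|/2$. If $\epsilon$ is small, this forces $v=w(t)$, so that the triple lies on $\gamma$. Thus the open region above $\gamma$ is zero-sum-free. Reversing the inequalities gives the same conclusion for the region below.

The argument also shows that $w(t)$ is the only $v$ for which the three points $J_vu(t+j\theta)$ lie on $\gamma$. Hence the curve determines $w$. If $\gamma$ is a great circle, then the plane $J_{w(t)}\R^2$ does not depend on $t$, and $w$ is constant.

It remains to compute the area. Let $\Gamma(\tau,t)=J_{\tau w(t)}u(t)$ for $\tau\in[0,1]$. This is an isotopy from the equator to $\gamma$. By Stokes' theorem, the measure of the upper region differs from $1/2$, up to sign, by
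$$\int_{[0,1]\times[0,2\pi]}\Gamma^*\omega=\int_{[0,1]\times[0,\theta]}\widehat\Gamma^*\Omega,$$
where $\widehat\Gamma(\tau,t)=\bigl(\Gamma(\tau,t),\Gamma(\tau,t+\theta),\Gamma(\tau,t+2\theta)\bigr)$. As $\widehat\Gamma$ takes values in $L$, the last integral is zero by Proposition~\ref{pr:lag}.
\end{proof}

\section{The measure of arbitrary zero-sum-free sets}

Let $(X_1,X_2,X_3)$ be a random point of $L$ with the rotation-invariant distribution. This vector is exchangeable and each $X_i$ has law $\sigma$. At most two of the $X_i$ belong to a zero-sum-free set $A$, whence $\sigma(A)\le2/3$.

To do better, we classify antipodal pairs by the number of their points in $A$. Ge and Xu \cite{GX} use this device, and the counterpart of inequality \eqref{eq:key} below, on a finite configuration in $S^3$. On the whole of $S^2$, its advantage is that only even spherical harmonics appear.

\begin{theorem}\label{th:58}
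Every measurable zero-sum-free set $A\subset S^2$ has $\sigma(A)<5/8$.
\end{theorem}

\begin{proof}
Passing to a subset of the same measure, assume that $A$ is Borel. Define
$$B=A\cap(-A),\qquad Z=S^2\setminus\bigl(A\cup(-A)\bigr),\qquad f=\id_B-\id_Z,$$
and let $b=\sigma(B)$ and $m=\int f\,d\sigma=2\sigma(A)-1$. Suppose that $m\ge1/4$. Then $b\ge m>0$.

Let $T$ be the self-adjoint operator on $L^2(\sigma)$ given by $\langle g,Th\rangle=\E\bigl(g(X_1)h(X_2)\bigr)$. If $X_1,X_2\in B$, then neither $X_3$ nor $-X_3$ belongs to $A$, that is, $X_3\in Z$. By exchangeability,
\begin{equation}\label{eq:key}
\langle\id_B,Tf\rangle=\p(X_1\in B,\,X_2\in B)-\p(X_1\in B,\,X_3\in Z)\le0.
\end{equation}

By the Funk--Hecke formula, $T$ multiplies spherical harmonics of degree $k$ by $P_k(-1/2)$, where $P_k$ is the Legendre polynomial. For $k=2,4,6,8$, these numbers are
$$-\frac18,\qquad-\frac{37}{128},\qquad\frac{331}{1024},\qquad-\frac{2413}{32768}.$$
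Bernstein's inequality $|P_k(\cos\alpha)|<(2/(\pi k\sin\alpha))^{1/2}$, see \cite[Theorem 7.3.3]{Sz}, gives $|P_k(-1/2)|<0.28<37/128$ for $k\ge10$. Hence, on the space of even functions with mean zero,
$$\|T-pI\|\le q,\qquad\text{where }p=\frac{35}{2048}\text{ and }q=\frac{627}{2048}.$$
The functions $\id_B-b$ and $f-m$ belong to this space, and
\begin{gather*}
\langle\id_B-b,f-m\rangle=b(1-m),\\
\|\id_B-b\|^2=b(1-b),\qquad\|f-m\|^2=2b-m-m^2.
\end{gather*}
So \eqref{eq:key} yields
$$0\ge bm+pb(1-m)-q\sqrt{b(1-b)(2b-m-m^2)}.$$
Dividing by $b$ and using $m\ge1/4$, we get
\begin{equation}\label{eq:num}
\frac14+\frac{3p}4\le q\,\sqrt{\frac{(1-b)(2b-5/16)}{b}}.
\end{equation}
The quantity under the root equals
$$\frac{37}{16}-2b-\frac5{16b}\le\frac{37}{16}-\frac{\sqrt{10}}2<0.856^2.$$
Thus the right-hand side of \eqref{eq:num} is less than $537/2048$, while the left-hand side is greater than $538/2048$. This contradiction shows that $m<1/4$.
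\end{proof}

\section{Connected sets}

We now turn to the sharp bound. Recall that a median is a compact connected set whose complementary components have measure at most $1/2$.

\begin{example}\label{ex:median}
A closed connected set of measure at least $1/2$ is a median. So is any Jordan curve, smooth or not, whose two sides have equal measure.

Neither condition in the definition can be weakened if $K$ is to contain a zero-sum triple. The circle at height $h>0$ is zero-sum-free, and its larger side has measure $(1+h)/2$. The union of the circles at heights $1/3$ and $-1/3$ is also zero-sum-free, although it cuts the sphere into three parts of measure $1/3$.
\end{example}

\begin{theorem}\label{th:main}
\begin{enumerate}[(i)]
\item If $K_1,K_2,K_3$ are medians, there are points $x_i\in K_i$ such that $x_1+x_2+x_3=0$.
\item Let $A\subset S^2$ be connected and zero-sum-free. Then $\sigma(A)\le1/2$ if $A$ is open, and $\sigma(A)<1/2$ if $A$ is closed.
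\end{enumerate}
\end{theorem}

The proof requires three lemmas. The first is the only place where connectedness of a median is used.

\begin{lemma}\label{le:discs}
Let $U$ be an open neighbourhood of a median $K$. Then $S^2\setminus U$ is covered by finitely many pairwise disjoint smooth discs, each of measure less than $1/2$.
\end{lemma}

\begin{proof}
Take a smooth function $\varphi$ which is supported in $U$ and equals $1$ on $K$, and a regular value $r\in(0,1)$ of $\varphi$. Let $N$ be the component of $\{\varphi\ge r\}$ containing $K$. Then $N\subset U$ is a compact connected surface with smooth boundary, and $K$ lies in its interior. By the Jordan--Schoenflies theorem, the closure of $S^2\setminus N$ is a finite disjoint union of smooth discs.

Each such disc $D$ lies in a component $W$ of $S^2\setminus K$. Since $D$ is closed but not open, $W\setminus D$ is a non-empty open set. Hence $\sigma(D)<\sigma(W)\le1/2$.
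\end{proof}

Next, let $G=H_2(M,L;\Z)$ and let $\mu:G\to\Z$ be the Maslov index. We identify $H_2(M;\Z)$ with $\Z^3$ by means of the three factors of $M$.

\begin{lemma}\label{le:top}
The Hurewicz map $\pi_2(M,L)\to G$ is an isomorphism. For each $\beta\in G$, the class $2\beta$ is the image of a unique $n(\beta)=(n_1,n_2,n_3)\in H_2(M;\Z)$, and
$$\mu(\beta)=2(n_1+n_2+n_3)=4\,\Omega(\beta).$$
In particular, $L$ is a monotone Lagrangian with minimal Maslov number at least two.
\end{lemma}

\begin{proof}
The manifold $M$ is simply connected, while $L\cong SO(3)$ has $\pi_2(L)=H_2(L;\Z)=0$ and $\pi_1(L)=H_1(L;\Z)=\Z/2$. This gives exact sequences
\begin{gather*}
0\to\pi_2(M)\to\pi_2(M,L)\to\Z/2\to0,\\
0\to H_2(M;\Z)\to G\to\Z/2\to0.
\end{gather*}
The first claim follows from the five lemma, and the existence and uniqueness of $n(\beta)$ from the second sequence. Each factor sphere has area $1$ and first Chern number $2$, hence Maslov index $4$. The formula follows.
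\end{proof}

Lemma~\ref{le:top} allows us to use the quantum homology of $L$, due to Biran and Cornea \cite[Theorem A and Section 3]{BC}; see also \cite{Za}. We recall what is needed. Let $\Lambda=\F_2[G]$ be the group ring, with basis elements $e^\beta$. Choose a Morse function on $L$, a metric for which it is Morse--Smale, and a generic compatible almost complex structure on $M$. The \emph{pearl complex} of these data is the free $\Lambda$-module on the critical points. With $|p|$ denoting the Morse index, it has the following properties.
\begin{enumerate}
\item[(P1)] The differential $\partial p$ is a sum of terms $e^\beta q$ with $|q|=|p|-1+\mu(\beta)$, where either $\beta=0$ or $\mu(\beta)>0$. The coefficient of $e^\beta q$ counts, modulo $2$, the gradient lines from $p$ to $q$ interrupted by holomorphic discs of total class $\beta$. The terms with $\beta=0$ form the Morse differential.
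\item[(P2)] The complexes of two choices of data are related by a $\Lambda$-linear chain map $\Phi$. Here $\Phi p$ is a sum of terms $e^\beta q$ with $|q|=|p|+\mu(\beta)$, where either $\beta=0$ or $\mu(\beta)>0$. The terms with $\beta=0$ induce an isomorphism on Morse homology.
\item[(P3)] If there is only one critical point of top index, it is a cycle and represents the unit $[L]$ of the quantum homology.
\end{enumerate}

The next lemma is a variant of a result of Smith \cite{Smith}. As in his work, the cyclic symmetry of $L$ and a character of $G$ make it unnecessary to count any discs.

\begin{lemma}\label{le:unit}
The class $[L]$ is non-zero in the homology of the pearl complex over $\Lambda$.
\end{lemma}

\begin{proof}
As $L\cong\R P^3$, there is a Morse function on $L$ with exactly four critical points $p_0,p_1,p_2,p_3$, where $|p_k|=k$. Its Morse differential vanishes over $\F_2$. Since $\mu$ is even, (P1) gives
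$$\partial p_0=b\,p_1+c\,p_3,\qquad\partial p_1\in\Lambda p_2,\qquad\partial p_2=a\,p_3,\qquad\partial p_3=0.$$
Here $a$ and $b$ are sums of terms $e^\beta$ with $\mu(\beta)=2$, and $c$ is a sum of terms $e^\beta$ with $\mu(\beta)=4$. The coefficient of $p_3$ in any boundary lies in the ideal generated by $a$ and $c$. By (P3), it is enough to show that this ideal is proper.

The map $\rho(x_1,x_2,x_3)=(x_3,x_1,x_2)$ is a symplectomorphism of $M$ which preserves $L$. It acts on $G$, hence on $\Lambda$. Transporting all the data by $\rho$ gives a second pearl complex, with generators $p_k'=\rho(p_k)$, in which
$$\partial' p_0'=\rho(b)\,p_1'+\rho(c)\,p_3',\qquad\partial' p_2'=\rho(a)\,p_3'.$$
By (P2), there is a chain map of the form
$$\Phi p_0=p_0'+\lambda p_2',\qquad\Phi p_1=p_1'+\kappa p_3',\qquad\Phi p_2=p_2',\qquad\Phi p_3=p_3',$$
with $\lambda,\kappa\in\Lambda$. Evaluating $\partial'\Phi=\Phi\partial$ at $p_2$ and at $p_0$, we find
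\begin{equation}\label{eq:inv}
\rho(a)=a,\qquad\rho(b)=b,\qquad\rho(c)=c+\lambda a+\kappa b.
\end{equation}

Let $\zeta\in\F_4$ be a primitive cube root of unity. Define a unital ring homomorphism $\chi:\Lambda\to\F_4$ by
$$\chi(e^\beta)=\zeta^{\,n_1+2n_2+3n_3},\qquad\text{where }(n_1,n_2,n_3)=n(\beta).$$
Since $n(\rho\beta)=(n_3,n_1,n_2)$, Lemma~\ref{le:top} gives
$$\chi\bigl(\rho(e^\beta)\bigr)=\zeta^{\,n_1+n_2+n_3}\chi(e^\beta)=\zeta^{\,\mu(\beta)/2}\chi(e^\beta).$$
Now apply $\chi$ to \eqref{eq:inv}. The first two identities become $\zeta\chi(a)=\chi(a)$ and $\zeta\chi(b)=\chi(b)$, so that $\chi(a)=\chi(b)=0$. The third then becomes $\zeta^2\chi(c)=\chi(c)$, so that $\chi(c)=0$. Thus $a$ and $c$ lie in the kernel of $\chi$, which is a proper ideal.
\end{proof}

The last ingredient is the spectral invariant $c(H)\in\R$ of a smooth Hamiltonian $H:M\times[0,1]\to\R$, associated with the fundamental class of $M$ over $\F_2$. Write $\phi_H^t$ for the isotopy generated by $H$. Let $H\sharp K$ be the concatenation ``first $H$, then $K$'', reparametrized in time, and let $\overline H_t=-H_{1-t}$. We use the following facts; see \cite{Oh} and \cite[Sections 1.1 and 1.3]{LZ}.
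\begin{enumerate}
\item[(C1)] The map $c$ is continuous for the uniform norm. The number $c(H)$ belongs to the action spectrum of $H$, that is, to the set of actions of its capped $1$-periodic orbits. This set has Lebesgue measure zero.
\item[(C2)] $c(H\sharp K)\le c(H)+c(K)$.
\item[(C3)] $c(H)=c(K)$ if $H$ and $K$ have the same integral over $M\times[0,1]$ and their isotopies are homotopic with fixed end-points.
\item[(C4)] If $[L]\ne0$, then $c(H)\ge\min_LH$ for every time-independent $H$.
\end{enumerate}
In the notation of \cite{LZ}, (C4) is the chain $\min_LH\le\ell_+(H)\le c(H)+\ell_+(0)=c(H)$, which combines Lagrangian control, the module property and normalization. The quantum homology in \cite{LZ} records homotopy classes of discs. By Lemma~\ref{le:top} these are the elements of $G$, so over $\F_2$ it is the homology considered in Lemma~\ref{le:unit}.

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
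(i) Suppose that $K_1\times K_2\times K_3$ is disjoint from $L$. By compactness, there are open sets $U_i\supset K_i$ such that
\begin{equation}\label{eq:disj}
L\cap(U_1\times U_2\times U_3)=\emptyset.
\end{equation}
For each $i$, cover $S^2\setminus U_i$ by discs $D_{i,k}$ as in Lemma~\ref{le:discs}. Enlarge them slightly to smooth discs $D'_{i,k}$, which still have measure less than $1/2$ and are pairwise disjoint for fixed $i$. Choose smooth functions $f_{i,k}\ge0$ on $S^2$ which equal $1$ on $D_{i,k}$ and are supported in $D'_{i,k}$. Define
$$F_{i,k}(x_1,x_2,x_3)=f_{i,k}(x_i)\qquad\text{and}\qquad H=\sum_{i,k}F_{i,k}.$$
By \eqref{eq:disj}, $H\ge1$ on $L$. Lemma~\ref{le:unit} and (C4) give
\begin{equation}\label{eq:lower}
c(sH)\ge s\qquad\text{for all }s>0.
\end{equation}

Two distinct functions $F_{i,k}$ either depend on different factors of $M$ or have disjoint supports, so their flows commute. The isotopy of $sH$ is therefore the composition of the isotopies of the $sF_{i,k}$, and it is homotopic to their concatenation. By (C2) and (C3),
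\begin{equation}\label{eq:upper}
c(sH)\le\sum_{i,k}c(sF_{i,k}).
\end{equation}
We show that each term on the right is bounded above as $s\to\infty$, which contradicts \eqref{eq:lower}.

Fix $i$ and $k$, and write $F=F_{i,k}$. By Moser's theorem, an area-preserving diffeomorphism of $S^2$ maps $D'_{i,k}$ onto a round cap. This cap is smaller than a hemisphere, so a rotation moves it off itself. Conjugating this rotation by the diffeomorphism and letting it act on the $i$-th factor, we obtain a Hamiltonian $Q$ on $M$ with
$$\phi_Q^1(\operatorname{supp}F)\cap\operatorname{supp}F=\emptyset.$$

We now use an argument of Ostrover \cite{Os}. The flow of $sF$ preserves $\operatorname{supp}F$, so $\phi^1_Q\circ\phi^1_{sF}$ has no fixed point in that set. Outside it, $sF$ vanishes and its flow is stationary. Hence the $1$-periodic orbits of $sF\sharp Q$ are those of $Q$ up to parametrization, and their actions are the same. By (C1), $s\mapsto c(sF\sharp Q)$ is a continuous function with values in a fixed set of measure zero. It is thus constant and equal to $c(Q)$. By (C3) and (C2),
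$$c(sF)=c\bigl((sF\sharp Q)\sharp\overline Q\bigr)\le c(Q)+c(\overline Q)\qquad\text{for all }s>0.$$
So \eqref{eq:lower} and \eqref{eq:upper} are incompatible, and (i) is proved.

(ii) If $A$ is closed and $\sigma(A)\ge1/2$, then $A$ is a median. By (i), it contains a zero-sum triple, which is excluded.

Now let $A$ be open, and suppose that $\sigma(A)>1/2$. There are finitely many closed caps in $A$ whose union has measure greater than $1/2$. Since $A$ is path connected, they can be joined by finitely many paths in $A$. This gives a closed connected zero-sum-free set of measure greater than $1/2$, contrary to the case just treated.
\end{proof}

\begin{remark}
A compact zero-sum-free set has a zero-sum-free neighbourhood which is a finite union of open caps. By inner regularity, Bukh's conjecture is therefore equivalent to \eqref{eq:half} for open zero-sum-free subsets of $S^2$ with finitely many components. Theorem~\ref{th:main} settles the case of one component, and Proposition~\ref{pr:family} shows that it is sharp. With two or more components, the complement need not be covered by disjoint discs of measure less than $1/2$, and the proof above does not apply. Example~\ref{ex:caps} shows that the value $1/2$ is reached in that case too. What we can say in general is that $1/2\le m_3\le5/8$.
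\end{remark}

\begin{thebibliography}{99}
\bibitem{Bukh} B.~Bukh, online list of open problems; the question is restated in \cite{Ducz,GX}.
\end{thebibliography}

\end{document}
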